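\documentclass[twocolumn,aps,prl,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact order parameter at the discontinuity of no-enclaves percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No-enclaves percolation, a model of contracting active gels, combines a diverging correlation length with a jump of the order parameter. We prove that the jump occurs and find the exact value of the order parameter at the transition. In a long, wide channel with one adhesive wall, the mass fraction of the largest cluster is $0$ below the threshold, $1$ above it, and $7/16+7\psi'(2/3)/(8\pi^2)=0.7091\ldots$ at the threshold. With free walls, the spanning clusters at the threshold hold exactly half of the mass. Both numbers follow from explicit, conformally invariant density profiles.
\end{abstract}
\maketitle

Discontinuities in percolation are hard to establish from simulations. The explosive transition of Ref.~\cite{ach}, for instance, was later proved to be continuous \cite{rw}. A physically motivated candidate is the no-enclaves percolation (NEP) model of Sheinman \textit{et al.} \cite{nep}, introduced to describe actin networks that collapse under myosin activity \cite{exp}. In this model each cluster of random percolation (RP) absorbs everything that it surrounds. Scaling arguments and simulations indicated that the mass fraction $P$ of the largest cluster jumps from $0$ to $1$ at $p_c$, where cluster masses have a Fisher exponent $\tau=1.82\pm0.01$.

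The exponent, at first disputed \cite{pl}, is now understood. Hu, Ziff and Deng \cite{hzd} identified NEP clusters with holes in the dual backbone and argued that $\tau=1+d_B/2$. The backbone dimension $d_B=1.6433\ldots$ has since been found exactly \cite{nqsz}. Less is known about the order parameter. Its critical value was measured as $0.7772(4)$ on a torus \cite{hzd}. An exact value, $1/2$, was obtained there only for the simple-hole model, which lies in another universality class and has a symmetry that fixes the answer. Quantum gravity methods give the probability that a NEP cluster reaches the boundary somewhere \cite{sxz,prl}, but not whether it spans the sample or is attached to a given wall.

Here, we solve for the critical order parameter of the NEP model, including its dependence on position in the sample. The derivation is rigorous for a version of the model in which bonds are occupied three at a time. For the independent bonds of Ref.~\cite{nep}, the same formulas rest on the usual universality of the scaling limit.

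\textit{NEP model and its exact order parameter}---Nodes of unit mass occupy the part of a triangular lattice inside a chamber, which is a convex polygon or a channel. Each upward-pointing triangle is occupied independently with probability $p$, and an occupied triangle bonds its three nodes. The triangles thus perform site percolation on a triangular lattice, with $p_c=1/2$ \cite{kesten}. Triangles straddling a \emph{free} wall are vacant. Those straddling an \emph{adhesive} wall are occupied, and we call their cluster \emph{anchored}.

A cluster \emph{encloses} a node if every lattice path from that node to infinity meets a node of the cluster. The sets enclosed by different clusters are nested or disjoint, and the maximal ones are the NEP clusters. As in Ref.~\cite{nep}, this rule also absorbs fjords whose mouth is one lattice spacing wide.

Fix a point $z$ and an arc $A$ of the wall. Let $\phi/\pi$ be the harmonic measure of $A$ seen from $z$, and define
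\begin{equation}
f(\phi)=\frac{\sin^{-2/3}\phi}{\mathrm B(\frac16,\frac12)},\qquad
F(\phi)=\int_0^\phi f(u)\,du ,
\end{equation}
where $\mathrm B$ is the beta function, so that $F(\pi)=1$. Set $p=p_c$ and let the lattice spacing tend to zero. If $A$ is adhesive and the rest of the wall is free, the probability that $z$ lies in the anchored NEP cluster tends to
\begin{equation}
\rho(\phi)=\frac{3\pi+\phi}{2\pi}\,F(\phi)-\frac2\pi\int_0^\phi u f(u)\,du .
\label{rho}
\end{equation}
If the whole wall is free, the probability that the NEP cluster of $z$ touches $A$ tends to
\begin{equation}
Q(\phi)=\frac1{2\sqrt3\,\pi}\int_0^\phi\! du\,\sin^{-2/3}u\int_u^\pi\! dv\,\sin^{2/3}v .
\label{Q}
\end{equation}

In a channel of width $W$, let the length tend to infinity and then let $W\to\infty$. Mass fractions are nonrandom in this limit. With one adhesive wall, the largest cluster has mass fraction
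\begin{equation}
P=\begin{cases}
0, & p<p_c,\\[2pt]
\dfrac7{16}+\dfrac{7\,\psi'(2/3)}{8\pi^2}=0.7091\ldots, & p=p_c,\\[6pt]
1, & p>p_c,
\end{cases}
\label{P}
\end{equation}
where $\psi=\Gamma'/\Gamma$. With two free walls, the clusters that touch both have total mass fraction
\begin{equation}
P_{\rm span}=\begin{cases}
0, & p<p_c,\\ 1/2, & p=p_c,\\ 1, & p>p_c.
\end{cases}
\label{span}
\end{equation}

\textit{Theoretical analysis}---We first obtain $Q$ up to a constant, then find a differential equation for $\rho$, and finally match the two. We use four established facts about critical site percolation.

(i) Cluster hulls converge to the conformal loop ensemble CLE$_6$. The interface $\gamma$ that bounds the anchored cluster converges to the Schramm--Loewner curve SLE$_6$, from whichever end it is explored. Both limits are conformally invariant \cite{smirnov,cn}. Given the clusters touching an arc, each remaining component of the chamber carries an independent copy of the free-wall ensemble \cite{cn,sheffield}.

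(ii) Map the chamber to the unit disk with $z$ at the center, and explore $\gamma$ from its endpoint at angle $a$. Measure time so that the unexplored domain has conformal radius $e^{-t}$ seen from $z$. Until two of them meet, the marked boundary angles diffuse with generator \cite{lsw}
\begin{equation}
L_a=3\,\partial_a^2+\sum_{y\ne a}\cot\frac{y-a}2\,\partial_y .
\end{equation}
We write $B=(a,b)$ for the complement of $A$, so that $\phi=\pi-(b-a)/2$. On functions of $\phi$, both $L_a$ and $L_b$ act as
\begin{equation}
\Lambda=\tfrac34\,\partial_\phi^2+\tfrac12\cot\phi\;\partial_\phi .
\end{equation}

(iii) Along the nested hulls around $z$, the successive decrements of the logarithm of the conformal radius are independent and identically distributed, with mean $2\sqrt3\,\pi$ \cite{ssw}.

(iv) A half-annulus with radius ratio $\epsilon$ at a wall is crossed by $j$ disjoint paths (arms) of prescribed types with probability $\epsilon^{j(j+1)/6+o(1)}$. A bulk annulus is crossed by six arms, not all of one type, with probability $\epsilon^{35/12+o(1)}$ \cite{ada,sw}.

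In the Supplementary Material (SM) we deduce from (i) and (iv) that the limits $\rho$ and $Q$ exist and depend only on $\phi$. In the limit, a cluster encloses $z$ when its outer hull disconnects $z$ from infinity, and at most one cluster touching the wall does so.

Consider free walls first. Remove all clusters touching $A$, and let $e^{-X}$ be the conformal radius of the component $D_A$ containing $z$. Following Ref.~\cite{lsw}, we find these clusters by treating $A$ as occupied and exploring $\gamma$ until the time $t_*$ at which $\phi_t$ reaches $0$ or $\pi$. In the first case $z$ is cut off by vacant sites and $X=t_*$. In the second it is surrounded by occupied sites linked to $A$, and $X-t_*$ has conditional mean $2\sqrt3\,\pi$ by (iii). Now the function
\begin{equation}
T(\phi)=\frac43\int_0^\phi\! du\,\sin^{-2/3}u\int_u^\pi\! dv\,\sin^{2/3}v
\label{T}
\end{equation}
satisfies $\Lambda T=-1$ and $T(0)=0$. It also satisfies $T(\pi)=2\sqrt3\,\pi$, by the symmetry $u\to\pi-u$ and the identity $\mathrm B(\frac16,\frac12)\mathrm B(\frac56,\frac12)=3\sqrt3\,\pi$. Stopping the martingale $T(\phi_t)+t$ at $t_*$ gives $\langle X\rangle=T(\phi)$.

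To relate $X$ to $Q$, we count enclosing clusters \emph{before} absorption. Let $N(t)$ be the mean number of clusters that enclose a region around $z$ of conformal radius at least $e^{-t}$. It vanishes for $t<0$, and it is finite because such clusters have diameter at least $e^{-t}/4$. Those touching $A$ contribute an amount $q(t)$ that increases to $Q(\phi)$. The others lie in $D_A$, where the ensemble starts afresh. Conformal invariance gives
\begin{equation}
N(t)=q(t)+\langle N(t-X)\rangle .
\label{renew}
\end{equation}
Hence $N(t)=\sum_{n\ge0}\langle q(t-X_1-\dots-X_n)\rangle$, with independent copies $X_i$ of $X$. By the elementary renewal theorem, $N(t)/t\to Q(\phi)/T(\phi)$. But $N(t)$ does not depend on $A$, so
\begin{equation}
Q(\phi)=\lambda\,T(\phi)
\label{QT}
\end{equation}
for a constant $\lambda$. A proportionality between loop counts and the logarithm of the conformal radius also underlies Werner's measure on cluster perimeters \cite{werner}.

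Now let $A$ be adhesive. For a subarc $I$ of $B$, let $h_I$ be the probability that $z$ can be joined to $I$ without meeting $\gamma$. Thus $1-\rho=h_B$. This quantity is not a martingale of the exploration, since the newly explored vacant boundary is not part of the wall. We therefore split $B$ at an auxiliary point $x$. The component of $z$ in the complement of $\gamma$ meets $B$ in at most one interval, so
\begin{equation}
1-\rho=h_{(a,x]}+h_{[x,b)}-h_{\{x\}} .
\label{split}
\end{equation}
Explore from $a$, stopping before any marked points meet. The conditional probability of joining $z$ to $[x,b)$, or to $x$, is the corresponding probability in the unexplored domain. The same holds for $(a,x]$ when we explore from $b$. These martingales give
\begin{equation}
L_ah_{[x,b)}=L_ah_{\{x\}}=L_bh_{(a,x]}=0
\label{null}
\end{equation}
in the sense of distributions. Dub\'edat's commutation relation \cite{dubedat}, verified in the SM, reads
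\begin{equation}
(L_b-\sigma)L_a=(L_a-\sigma)L_b,\qquad \sigma=\sin^{-2}\phi .
\label{comm}
\end{equation}
This operator therefore annihilates every term of Eq.~\eqref{split}. Since $\rho$ does not depend on $x$, we obtain a closed fourth-order equation,
\begin{equation}
(\Lambda-\sin^{-2}\phi)\,\Lambda\rho=0 .
\label{ode}
\end{equation}
Its general solution is (see SM)
\begin{align}
\rho&=c_0+c_1F+c_2\phi+c_3R,\\
R(\phi)&=4\int_0^\phi uf(u)\,du-\phi F(\phi).
\end{align}

The constants follow from two estimates, which we derive from (iv) in the SM:
\begin{align}
0\le\rho-Q&\le\phi^{2-o(1)}, &&\phi\to0,\label{e1}\\
1-\rho&\le(\pi-\phi)^{1-o(1)}, &&\phi\to\pi.\label{e2}
\end{align}
For small $\phi$, $F$ is of order $\phi^{1/3}$ and $R=O(\phi^{4/3})$, while Eqs.~\eqref{T} and \eqref{QT} give $Q=4\sqrt3\,\pi\lambda F+O(\phi^2)$. Equation~\eqref{e1} thus forces
\begin{equation}
c_0=c_2=0,\qquad c_1=4\sqrt3\,\pi\lambda .
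\end{equation}
At the other end, $R(\pi)=\pi$ and $\rho'=(c_1+3c_3\phi)f-c_3F$. Equation~\eqref{e2} requires $\rho(\pi)=1$ and excludes a term of order $(\pi-\phi)^{1/3}$. Hence $c_1+\pi c_3=1$ and $c_1+3\pi c_3=0$, so
\begin{equation}
c_1=\frac32,\qquad c_3=-\frac1{2\pi},\qquad \lambda=\frac{\sqrt3}{8\pi}.
\end{equation}
This proves Eqs.~\eqref{rho} and \eqref{Q}. In a channel $\phi$ varies linearly from one wall to the other. Averaging over it gives the critical values in Eqs.~\eqref{P} and \eqref{span}. The integrals and the cases $p\ne p_c$ are treated in the SM.

\textit{Comparison with other results}---Equation~\eqref{Q} gives $Q(\pi)=3/4$. This special value is implicit in Refs.~\cite{sxz,prl}. There the Mellin transform for wall-touching perimeters is $\frac{3\sqrt3}4\sinh(\pi k/3)/\sinh(2\pi k/3)$, and the touching probability is its value at $k=i/2$, namely $3/4$. We did not use that result, so the agreement is an independent test of Eq.~\eqref{ode} and of the matching.

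In the simple-hole model of Ref.~\cite{hzd}, a cluster absorbs only what its hull winds around, and fjords remain open. The analogue of $\rho$ is then Schramm's formula $F(\phi)$ \cite{schramm}, with channel average $1/2$. The argument leading to Eq.~\eqref{QT} applies unchanged. Every second nested hull is an outer hull, so (iii) gives $\lambda=1/(4\sqrt3\,\pi)$, which is $2/3$ of the NEP value. The resulting wall-touching probability, $1/2$, agrees with Ref.~\cite{asyz}. The spanning fraction is $1/3$.

The two models have Fisher exponents $1.82$ and $1.95$, on either side of the measured $1.91\pm0.06$ \cite{nep,hzd}. Their spanning masses differ by a factor of $3/2$. For a gel at its percolation point, mass fractions may therefore identify the absorption rule more clearly than the exponent does.

In summary, the NEP order parameter in a channel passes from $0$ to $1$ through an exactly computable critical value. Its spatial profile obeys a fourth-order equation in place of the second-order equation for ordinary hulls. The method uses the walls to single out clusters, and it leaves open the value measured on the torus.

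\clearpage
\begin{center}\Large Supplementary Material\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Enclosure in the continuum limit}
The identification of filled clusters with filled CLE$_6$ loops is known \cite{werner,prl} and goes back to the six-arm argument of Ref.~\cite{ada}. We give it in the form needed here, for a convex polygon.

Cover the bulk by $O(\eta^{-2})$ disks of radius $\eta$ and the walls by $O(\eta^{-1})$ half-disks. Since $35/12>2$ and the three-arm wall exponent is $2>1$, fact (iv) shows that the following events have vanishing probability as $\eta\to0$:
\begin{itemize}
\item[(a)] six arms, not all of one type, extend a fixed distance from some bulk disk;
\item[(b)] three arms extend a fixed distance from some half-disk.
\end{itemize}
At the finitely many corners and endpoints of $A$, even one arm has vanishing probability.

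Let the outer hull of a cluster $C$ converge to a loop $\ell$. For the anchored cluster, $\ell=\gamma\cup A$. Almost surely $z\notin\ell$. If a path joins $z$ to infinity avoiding $\ell$, then $C$ does not enclose $z$ on fine lattices.

Conversely, suppose that $\ell$ disconnects $z$ from infinity but $C$ does not enclose $z$. Then $\arg(w-z)$ has a continuous branch on the nodes of $C$ and all lattice edges between them. It has no continuous branch on $\ell$. Hence $C$ contains two nodes, a vanishing distance apart, at which the branch differs by more than $\pi$.

Take a small fixed disk around these nodes, excluding $z$. Within the disk they belong to two pieces of $C$ that reach its rim and are not joined by any lattice edge. In particular, no vacant triangle borders both pieces. Each piece is flanked by two vacant arms, which gives (a). Near a wall at least three of the arms remain, which gives (b). Thus lattice enclosure converges to disconnection by $\ell$.

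A hull that approaches a wall without touching it also produces (b), so wall contacts converge too. Finally, two clusters that enclose $z$ are nested. The inner one can reach the wall only where the outer one does, which again produces (b). All the limiting events are conformally invariant, so $\rho$ and $Q$ depend only on $\phi$.

\section*{Behavior for short arcs}
We first note that a node $z\notin C$ is enclosed by $C$ exactly when $C$ contains a loop that winds around $z$ and uses at most one unoccupied edge, which we call a defect. Indeed, on a triangular lattice an enclosed node is surrounded by a circuit of nodes of $C$. Close each unoccupied edge of that circuit into a loop by a path of bonds of $C$. The circuit is the sum of these loops and one defect-free loop, so one of them has nonzero winding number.

To prove Eq.~\eqref{e1}, let $A$ be a segment of length $\epsilon$ in the middle of a side, so that $\phi$ is of order $\epsilon$. Let $H$ be a fixed half-disk around $A$ that excludes $z$. Use the same configuration in the chamber for the free and adhesive problems. Every cluster touching $A$ becomes part of the anchored cluster, so $\rho\ge Q$.

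Suppose that the anchored cluster encloses $z$, but that no single free-wall cluster touching $A$ does. The enclosing loop must then use $A$. It therefore contains a path from $A$ to $A$, with at most one defect, that passes around $z$. The initial and final segments of this path both cross $H$. If an occupied path in $H$ joined them, we would have a loop around $z$ inside the chamber with at most one defect. Its cluster would touch $A$ through whichever segment has no defect, contrary to our assumption.

A vacant arm therefore separates the two segments. This gives three arms from scale $\epsilon$ to the rim of $H$, except possibly at the dyadic scale of the defect. Summing over the $O(\ln\epsilon^{-1})$ choices of that scale, fact (iv) bounds the probability by $\epsilon^{2-o(1)}$.

To prove Eq.~\eqref{e2}, let the free arc $B$ be the short segment instead. By Menger's theorem, either two disjoint vacant arms cross the half-annulus in $H$ around $B$, or a path with at most one vacant triangle runs around $B$ from wall to wall. In the second case the anchored cluster contains a chain of adjacent nodes that separates $z$ from $B$, so it encloses $z$. The first case has probability $\epsilon^{1-o(1)}$.

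\section*{The fourth-order equation and its solutions}
No smoothness of $h_I$ is assumed in Eq.~\eqref{null}. The marked angles leave a fixed neighborhood of their starting values before time $t$ with probability $o(t)$. Since $h_I$ is bounded, the martingale property shows that its mean changes by $o(t)$, locally uniformly in the starting values. Integrating against a test function gives Eq.~\eqref{null}. Equation~\eqref{ode} is a nonsingular ordinary differential equation on $(0,\pi)$, so its distributional solutions are classical.

To verify Eq.~\eqref{comm}, write it as $[L_a,L_b]=\sigma(L_b-L_a)$. Put $k(y)=\cot(y/2)$. Then $k'=-(1+k^2)/2$, $k''=-kk'$ and $\sigma=-2k'(a-b)$. In the commutator, the coefficients of $\partial_a^2$ and $\partial_a$ are
\begin{equation}
6k'=-3\sigma,\qquad 3k''+kk'=\sigma k,
\end{equation}
evaluated at $a-b$. Those of $\partial_b^2$ and $\partial_b$ follow by antisymmetry, and there are no mixed derivatives. For $\partial_x$, set $\alpha=k(x-a)$, $\beta=k(x-b)$ and $r=k(b-a)=(1+\alpha\beta)/(\beta-\alpha)$. The coefficient is
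\begin{multline}
\tfrac12(r-\alpha)(1+\beta^2)+\tfrac12(r+\beta)(1+\alpha^2)\\
=(1+r^2)(\beta-\alpha)=\sigma(\beta-\alpha),
\end{multline}
as required.

Using $f'=-\frac23f\cot\phi$ and $R'=3\phi f-F$, one finds
\begin{gather}
\Lambda1=\Lambda F=0,\qquad \Lambda\phi=\tfrac12\cot\phi,\\
\Lambda R=\tfrac12(3f-F\cot\phi).
\end{gather}
Moreover,
\begin{gather}
(\Lambda-\sigma)\cot\phi=0,\qquad(\Lambda-\sigma)f=-\tfrac12\sigma f,\\
(\Lambda-\sigma)(F\cot\phi)=-\tfrac32\sigma f .
\end{gather}
Thus $1$, $F$, $\phi$ and $R$ solve Eq.~\eqref{ode}. They are independent because they have different orders at $\phi=0$.

\section*{From polygons to the channel}
At fixed $W$ and $0<p<1$, occupied and vacant crossings recur along the channel. The status of a node is determined between such crossings on its two sides. By the ergodic theorem, each mass fraction converges to the corresponding probability averaged across the width. With an adhesive wall, the anchored NEP cluster has mass proportional to the length. All others are confined between consecutive occupied crossings, so the anchored cluster is the largest.

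For $p<p_c$, occupied connections decay exponentially \cite{kesten}. A node at distance at least $\eta W$ from the walls can be enclosed by a cluster touching a wall only if an occupied path of length of order $W$ or more passes around it. This has vanishing probability. For $p>p_c$, vacant connections decay exponentially. With probability tending to one, the node is then surrounded by an occupied circuit joined to both walls. Letting $W\to\infty$ and then $\eta\to0$ gives the values $0$ and $1$ in Eqs.~\eqref{P} and \eqref{span}.

At $p_c$, each $W\times W$ square has occupied and vacant crossings with probability bounded below uniformly in $W$ \cite{kesten}. Replacing the channel by a rectangle of length $nW$ centered on $z$ thus changes our probabilities by an amount exponentially small in $n$. Equations~\eqref{rho} and \eqref{Q} therefore hold in the channel. By bounded convergence, the critical mass fractions are averages over $\phi\in(0,\pi)$.

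\section*{Channel averages and summary of the results}
Since $\rho'=[3(\pi-\phi)f+F]/(2\pi)$, integration by parts gives
\begin{equation}
P=\frac1\pi\int_0^\pi(\pi-\phi)\rho'\,d\phi
=\frac7{4\pi^2}\int_0^\pi(\pi-\phi)^2f\,d\phi .
\end{equation}
The density $f$ has mean $\pi/2$. By Cauchy's beta integral, its centered characteristic function is $\Gamma(\frac23)^2/[\Gamma(\frac23+\frac k2)\Gamma(\frac23-\frac k2)]$, so its variance is $\psi'(\frac23)/2$. The last integral is therefore $\pi^2/4+\psi'(\frac23)/2$, which proves Eq.~\eqref{P}.

With free walls, inclusion and exclusion gives the density of spanning clusters as
\begin{equation}
V(\phi)=Q(\phi)+Q(\pi-\phi)-\tfrac34 .
\end{equation}
Put $y=\pi/2-\phi$ and $g(y)=\cos^{-2/3}y\int_0^y\cos^{2/3}v\,dv$. Then $V(0)=0$ and $dV/d\phi=g(y)/(\sqrt3\,\pi)$, so
\begin{equation}
P_{\rm span}=\frac2{\sqrt3\,\pi^2}\int_0^{\pi/2}y\,g(y)\,dy .
\label{int}
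\end{equation}
Define $b_n=\frac4\pi\int_0^{\pi/2}g\sin(2ny)\,dy$. The function $g\cos y$ vanishes at both ends of the interval and obeys
\begin{equation}
(g\cos y)'+\tfrac13\,g\sin y=\cos y .
\end{equation}
Integrating against $\cos[(2n+1)y]$ gives
\begin{equation}
(n+\tfrac23)\,b_{n+1}+(n+\tfrac13)\,b_n=\delta_{n0},\qquad b_0=0 .
\end{equation}
For $n\ge1$ the solution is $b_n=3(-1)^{n-1}\langle w^n\rangle$, where $w\in(0,1)$ has the beta distribution with parameters $(\frac13,\frac13)$. The series $y=\sum_{n\ge1}(-1)^{n-1}\sin(2ny)/n$ converges boundedly and $g$ is integrable. Hence
\begin{align}
\int_0^{\pi/2}y\,g\,dy&=\frac{3\pi}4\sum_{n\ge1}\frac{\langle w^n\rangle}n
=-\frac{3\pi}4\langle\ln(1-w)\rangle\nonumber\\
&=\frac{3\pi}4\left[\psi(\tfrac23)-\psi(\tfrac13)\right]=\frac{\sqrt3\,\pi^2}4 .
\end{align}
Equation~\eqref{int} now gives $P_{\rm span}=1/2$.

The table collects the critical mass fractions in a channel. The first row is for one adhesive wall and the others are for free walls.
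\begin{equation*}
\begin{array}{l|c|c|c}
 & \text{NEP} & \text{simple holes} & \text{RP}\\ \hline
\text{largest cluster} & 0.7091\ldots & 1/2 & 0\\
\text{touching both walls} & 1/2 & 1/3 & 0\\
\text{touching one only} & 1/4 & 1/6 & 0\\
\text{touching neither} & 1/4 & 1/2 & 1
\end{array}
\end{equation*}

\end{document}
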